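\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\fin}{\mathsf{end}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Nearly Lossless Rounding for Unrelated Machine Scheduling\\
with Release Times via Shared Slots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-preemptive scheduling on unrelated machines with release times to
minimize total weighted completion time, $R|r_{ij}|\sum_j w_jC_j$. Im and Li showed
that the ratio of independent rounding for this problem lies between $1.581$ and
$1.8786$. We raise the lower bound to $1.753$, and give a different rounding that
loses almost nothing on either lower bound instance. If every marginal of a
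configuration LP solution is within $\delta$ of $0$ or $1$, we find a schedule of
expected cost at most $1+O(\delta^{1/20})$ times its value. There is no assumption
on job sizes, and no two machines need to be alike.

We also determine the approximability of the problem, up to logarithmic factors in
the error, when there are arbitrarily many machine types and at least $K$ machines
of each type. The ratio $1+O(\log^2K/K)$ is achievable in polynomial time, while
$1+c/K$ is NP-hard for an absolute constant $c>0$. We do not improve the worst-case
ratio for unrestricted instances.
\end{abstract}

\section{Introduction}

A large computing facility contains hardware of many kinds. The running time of a
job, and the time needed to deliver its input, both depend on where the job is sent.
Unrelated machine scheduling with release times is the standard model of this
situation. We are given machines $M$ and jobs $J$. Job $j$ has a weight $w_j\ge0$.
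On machine $i$ it has a size $p_{ij}\in\mathbb Z_{>0}\cup\{\infty\}$ and a release
time $r_{ij}\in\mathbb Z_{\ge0}$. Each job must run without interruption on one
machine, and we minimize $\sum_jw_jC_j$, where $C_j$ is the completion time of $j$.

The problem is APX-hard~\cite{HSW}. Schulz and Skutella~\cite{SS} obtained the ratio
$2+\eps$ and Skutella~\cite{Sku} obtained $2$. Im and Li~\cite{IL} reached $1.8786$,
which is the best published ratio we know of. All three use \emph{independent
rounding}: they solve a relaxation and send each job $j$ to machine $i$ with its
fractional value $x_{ij}$, independently of the other jobs.

A stronger relaxation is the configuration LP of Sviridenko and Wiese~\cite{SW}. A
solution gives each machine $i$ a distribution over feasible schedules $S_i$ of
subsets of $J$. The \emph{marginals} $x_{ij}=\Pr[j\in S_i]$ must satisfy
$\sum_ix_{ij}=1$ for every $j$. With $C_j(S)=0$ for $j\notin S$, the value of the
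solution is
\[
 \LP=\sum_j\LP_j,\qquad \LP_j=w_j\sum_i\E[C_j(S_i)].
\]
For each fixed $\eps>0$, a solution of value at most $1+\eps$ times the optimal
schedule cost can be computed in polynomial time~\cite{SW}. Im and Li showed that
independent rounding can lose a factor $e/(e-1)$ even from this relaxation. We ask
how much of the loss is due to the relaxation and how much to the rounding.

\subsection{Our Results}

Our main theorem shows that a substantial integrality gap requires marginals that
are bounded away from both $0$ and $1$. For a solution with $\LP>0$ and
$\delta\in(0,1)$, define
\[
 \eta_j=\sum_{i:\,x_{ij}>\delta}x_{ij}(1-x_{ij}),
 \qquad
 \eta=\frac1{\LP}\sum_j\eta_j\LP_j .
\]

\begin{theorem}[Section~\ref{sec:config}]\label{thm:main}
Given an explicitly listed configuration LP solution and $\delta\in(0,1)$, a
randomized algorithm finds a schedule of expected cost at most
\[
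 \bigl(1+O(\delta^{1/20}+\sqrt\eta)\bigr)\LP
\]
in time polynomial in its input and $1/\delta$. In particular, the ratio is
$1+O(\delta^{1/20})$ if all marginals lie in $[0,\delta]\cup[1-\delta,1]$.
\end{theorem}

Such a solution need not be close to integral, since every job may be spread over
many machines. The jobs also need not be small, so the load that independent
rounding puts on a machine need not be concentrated. The lower bound instance
of~\cite{IL} has marginals $0$, $\eps$ and $1-\eps$, so the theorem applies to it.

Small marginals are always available when machines come in batches. Say that two
machines have the same \emph{type} if they agree on all sizes and release times. If
every type has at least $K$ machines, averaging within types makes every marginal at
most $1/K$. Here a more direct argument gives a nearly tight bound.

\begin{theorem}[Section~\ref{sec:types}]\label{thm:types}
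If every type has at least $K\ge2$ machines, then $R|r_{ij}|\sum_jw_jC_j$ has a
deterministic $(1+O(\log^2K/K))$-approximation. Its running time is polynomial even
when $K$ and the number of types are part of the input. There is an absolute constant
$c>0$ such that, for every fixed $K$, the ratio $1+c/K$ is NP-hard to achieve, even
without release times.
\end{theorem}

Consequently, unless $\mathrm P=\mathrm{NP}$, no deterministic polynomial-time
rounding has error $o(\delta)$ on solutions with marginals at most $\delta$.
Independent rounding, in contrast, behaves badly on exactly such solutions.

\begin{theorem}[Appendix~\ref{sec:lb}]\label{thm:lb}
For every $\delta>0$ there are an instance and a convex combination of its optimal
schedules, with all marginals at most $\delta$, on which independent rounding has
ratio greater than $1.753$. This holds even if each machine then schedules its jobs
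optimally.
\end{theorem}

These results fall short of a better ratio for all instances.
Theorem~\ref{thm:main} gives no improvement when $\eta$ is a sizeable constant, as it
can be for a half-integral solution.

\subsection{Our Techniques}

Suppose each machine samples a schedule from its distribution. Then jobs on a machine
never conflict, but a job with small marginals is missed by all machines with
probability about $1/e$. We keep the sampled schedule's time slots and forget which
jobs filled them. A slot is offered fractionally to all jobs that use it in the LP
and have a small marginal on this machine. Each such job receives many small
independent offers, whose sum is close to $1$. One bipartite matching then fills the
slots.

Two difficulties remain. First, a slot may be rare. An important job may need a short
gap at a time when almost every schedule of the machine runs a long job. Sharing such
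a slot does not make its offers small. We therefore open every slot with a small
extra probability and close the slots it overlaps. A geometric time grid bounds the
number of overlaps, so this costs little.

Second, a few jobs remain unassigned, and these failures may be strongly correlated.
We draw an independent backup position for every job and give backups low priority.
The analysis charges for the delay they would cause if all of them were used, so the
correlations do not matter.

\subsection{Other Related Work}

Without release times, Bansal, Srinivasan and Svensson~\cite{BSS} first beat the
ratio $3/2$ of independent rounding. Later work includes the ratios $1.36+\eps$ of
Li~\cite{Li} and $1.3168+\eps$ of Tong and Xu~\cite{TX}. With release times, Afrati
et al.~\cite{Afr} gave approximation schemes for identical machines and for a fixed
number of unrelated machines. Our time stretching and our division into long and
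short jobs follow their approach. Bonifaci and Wiese~\cite{BW} studied load balancing
with a fixed number of machine types.

Sampling one configuration per machine is the basis of the $1-1/e$ approximation for
generalized assignment~\cite{FGMS}. Feige and Vondr\'ak~\cite{FV} showed that
modifying the sampled configurations can improve on that ratio. We also use the
matching construction of Shmoys and Tardos~\cite{ST}, and iterative rounding in the
style of Karp et al.~\cite{Karp} and Kir\'aly, Lau and Singh~\cite{KLS}. The hardness
proof adapts the three-dimensional matching reductions of~\cite{LST,HSW}. The
exponential weights in Theorem~\ref{thm:lb} come from~\cite{GQSSW,IL}.

\section{Slots}\label{sec:slots}

Let $\eps\le1/8$ be a power of two. Cut each interval $(2^\ell,2^{\ell+1}]$,
$\ell\in\mathbb Z$, into $1/\eps$ equal \emph{frames}, and also into $16/\eps^3$
equal \emph{cells}. A frame $(a,b]$ satisfies $\eps b/2\le b-a\le\eps a$, and a cell
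$(a,b]$ satisfies $b-a\le\eps^3a/16$. A \emph{bar} is an interval $(a,b]$ that is a
union of cells and has $b\le2a/\eps$.

A \emph{slot} is a bar or a frame. A bar and a frame with the same endpoints are
different slots. We write $|\sigma|$ for the length of slot $\sigma$ and
$\fin(\sigma)$ for its right endpoint. If $T$ bounds all completion times under
consideration, we only use slots inside $(\eps,2T]$. Their number is polynomial in
$1/\eps$ and $\log T$.

In this section we fix a machine and omit its index. A bar will hold one job, and a
frame may hold many. Job $j$ \emph{fits}
\begin{itemize}
\item the bar $(a,b]$ if $r_j\le a$ and $p_j\le(1+\eps)(b-a)$;
\item the frame $(a,b]$ if $r_j\le b$ and $p_j\le\eps(b-a)$.
\end{itemize}
Its \emph{usage} $u_{j\sigma}$ of slot $\sigma$ is $1$ for a bar and $p_j/|\sigma|$
for a frame.

A \emph{layout} is a nonnegative vector $A$ indexed by slots with two properties.
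First, $A_\sigma\in\{0,1\}$ for bars, and the bars with value $1$ are disjoint.
Second, for each frame $F$, these bars leave at least $A_F|F|$ of $F$ uncovered. The
next two lemmas translate between schedules and layouts.

\begin{lemma}\label{lem:to}
For each schedule $S$ we can compute numbers $z^S_{j\sigma}\ge0$ with
$\sum_\sigma z^S_{j\sigma}=\mathbf 1[j\in S]$ such that
$A^S_\sigma:=\sum_ju_{j\sigma}z^S_{j\sigma}$ is a layout. If $z^S_{j\sigma}>0$, then
$j$ fits $\sigma$ and $\fin(\sigma)\le(1+\eps)^2C_j(S)$.
\end{lemma}

\begin{proof}
Move job $j$ to the interval $(s,c]$ with $c=(1+\eps)C_j(S)$ and $s=c-p_j$. Then $s$
is at least $1+\eps$ times the old start time, so the new intervals are disjoint and
respect the release times. Also $s\ge\eps C_j(S)$, which gives $s\ge\eps$ and
$c\le2s/\eps$.

Suppose $p_j>\eps^2s/2$. Assign $j$ entirely to the union $\sigma$ of the cells
contained in $(s,c]$. The length lost at the two ends is at most
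\[
 \frac{\eps^3}{16}(2s+p_j)\le\frac{5\eps}{16}p_j .
\]
Hence $p_j\le(1+\eps)|\sigma|$, and $\sigma$ is a bar that $j$ fits.

Suppose $p_j\le\eps^2s/2$. Put $z^S_{jF}=|F\cap(s,c]|/p_j$ for every frame $F$. A
frame that meets $(s,c]$ has $s<\fin(F)\le(1+\eps)c$ and $|F|\ge\eps s/2$. So $j$
fits it.

The vector $A^S$ is a layout because the moved intervals are disjoint.
\end{proof}

\begin{lemma}\label{lem:from}
Let $A$ be a layout, and assign some jobs to slots that they fit. Suppose that slots
with $A_\sigma=0$ get no jobs, each bar gets at most one job, and each frame $F$ gets
total size at most $(A_F+\eps)|F|$. Then we can schedule these jobs so that a job in
slot $\sigma$ completes by time $(1+2\eps)\fin(\sigma)$.
\end{lemma}

\begin{proof}
Sort the jobs by the right endpoints of their slots and run each as early as possible
in this order. Fix a job $j$ whose slot ends at $t$. Let $k$ be the last job, up to
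and including $j$, that starts at its release time. Then $C_j$ equals $r_k$ plus the
total size of the jobs from $k$ to $j$.

We claim that for some $v$ with $r_k\le(1+\eps)v$, the slots of all these jobs lie in
$(v,t]$. Let $(a,b]$ be the slot of $k$.
\begin{itemize}
\item If it is a bar, take $v=a/(1+\eps)$. Later bars start at or after $b$, and later
frames start at or after $b/(1+\eps)$.
\item If it is a frame $F$, take $v=a$. Later frames start at or after $a$. A later
bar ends at or after $b$. It cannot cover $F$, since $A_F>0$, so it starts after $a$.
\end{itemize}

Since $A$ is a layout, the sum of $A_\sigma|\sigma|$ over slots inside $(v,t]$ is at
most $t-v$. Jobs in bars exceed their share of this sum by at most $\eps(t-v)$ in
total, and so do jobs in frames. Therefore
$C_j\le(1+\eps)v+(1+2\eps)(t-v)\le(1+2\eps)t$.
\end{proof}

\section{Rounding the Configuration LP}\label{sec:config}

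We now prove Theorem~\ref{thm:main}. Let $\eps$ be the power of two in
$[\delta^{1/10},2\delta^{1/10})$. We assume $\eps\le1/8$ and treat larger $\delta$ at
the end.

The endpoints of a slot have ratio at most $2/\eps$. So all slots that meet a given
slot lie in an interval whose endpoints have ratio at most $(2/\eps)^3$. This interval
contains $O(\eps^{-3}\log(1/\eps))$ cell endpoints. Thus every slot meets at most
$N=O(\eps^{-7})$ slots, itself included. Set $\pi=\eps/N$.

Call job $j$ \emph{light} on machine $i$ if $x_{ij}\le\delta$, and \emph{heavy}
otherwise. Using Lemma~\ref{lem:to}, define
\[
 y_{ij\sigma}=\E\bigl[z^{S_i}_{j\sigma}\bigr],
 \qquad
 b_{i\sigma}=\sum_{j\text{ light on }i}u_{ij\sigma}\,y_{ij\sigma}.
\]

We use the rounding of Shmoys and Tardos~\cite{ST} in the following form. It is
obtained by writing their fractional matching as a convex combination of matchings.

\begin{lemma}[\cite{ST}]\label{lem:st}
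Suppose jobs with bin-dependent sizes are fractionally assigned to bins, each to a
total extent of at most $1$. In polynomial time we can sample an integral partial
assignment with the same marginals in which the load of each bin exceeds its
fractional load by at most the largest size in its support. A bin whose fractions sum
to at most $1$ receives at most one job.
\end{lemma}

\paragraph{Rounding.}
The algorithm has four steps. Machines perform the first two independently of each
other.

\begin{enumerate}
\item \emph{Open slots.} Machine $i$ samples $S_i$ and independently marks each slot
with probability $\pi$. A slot is \emph{closed} if it meets a marked slot other than
itself. It is \emph{promoted} if it is marked and not closed. All other slots are
\emph{untouched}. The room for light jobs in slot $\sigma$ is
\[
 B_{i\sigma}=
 \begin{cases}
  0&\text{if $\sigma$ is closed},\\
  1&\text{if $\sigma$ is promoted},\\
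  \sum_{j\text{ light on }i}u_{ij\sigma}z^{S_i}_{j\sigma}
   &\text{if $\sigma$ is untouched}.
 \end{cases}
\]

\item \emph{Make offers.} Slot $\sigma$ of machine $i$ offers job $j$ the amount
\[
 f_{ij\sigma}=
 \begin{cases}
  (1-\eps)\,y_{ij\sigma}\,B_{i\sigma}/\E[B_{i\sigma}]
   &\text{if $j$ is light on $i$},\\
  z^{S_i}_{j\sigma}\cdot\mathbf 1[\sigma\text{ is untouched}]
   &\text{if $j$ is heavy on $i$}.
 \end{cases}
\]

\item \emph{Fill the slots.} Let $Z_j=\sum_{i,\sigma}f_{ij\sigma}$. Apply
Lemma~\ref{lem:st} to the fractions $f_{ij\sigma}/\max\{1,Z_j\}$, with the pairs
$(i,\sigma)$ as bins. Schedule the assigned jobs by Lemma~\ref{lem:from}, and call
their completion times $\widetilde C_j$. The other jobs are \emph{leftovers}.

\item \emph{Insert the leftovers.} Independently of everything else, each job $j$
draws a backup $(i_j,c_j)$. It equals $(i,c)$ with probability
$\Pr[j\in S_i,\ C_j(S_i)=c]$. Let $\lambda=(\eps+\eta)^{-1/2}$. A leftover goes to
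machine $i_j$ with key $\lambda c_j$. An assigned job keeps its machine and has key
$\widetilde C_j$. Each machine runs its jobs as early as possible in order of their
keys.
\end{enumerate}

All the expectations above can be computed from the given LP solution in polynomial
time.

\subsection{Analysis}

We first check that the offers respect a layout, and that light jobs get only small
offers.

\begin{lemma}\label{lem:offers}
On each machine $i$ there is a layout $A$ with
$\sum_ju_{ij\sigma}f_{ij\sigma}\le A_\sigma$ for all $\sigma$. Moreover,
$\E[f_{ij\sigma}]\le y_{ij\sigma}$ for all $j$, and
$f_{ij\sigma}\le y_{ij\sigma}/\pi$ if $j$ is light on $i$.
\end{lemma}

\begin{proof}
A slot is closed with probability at most $N\pi=\eps$. This event is independent of
its own mark and of $S_i$. Hence
\[
 \E[B_{i\sigma}]\ge(1-\eps)\bigl(\pi+(1-\pi)b_{i\sigma}\bigr)
 \ge(1-\eps)\max\{\pi,b_{i\sigma}\},
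\]
where we used $b_{i\sigma}\le1$. It follows that a light offer is at most
$y_{ij\sigma}/\pi$, and that the light offers together use at most $B_{i\sigma}$ of
the slot. The bound on $\E[f_{ij\sigma}]$ is immediate from the definition.

Let $A_\sigma$ be $0$ for closed slots, $1$ for promoted slots, and $A^{S_i}_\sigma$
for untouched slots. The total usage of $\sigma$ is at most $A_\sigma$ in each case.
The untouched slots form part of the layout $A^{S_i}$. Every other slot that meets a
promoted slot is closed. So $A$ is a layout.
\end{proof}

A job that fits frame $F$ has size at most $\eps|F|$. Lemmas~\ref{lem:st}
and~\ref{lem:offers} therefore give the hypotheses of Lemma~\ref{lem:from}, and
Step~3 is well defined. Job $j$ is assigned to $(i,\sigma)$ with probability at most
$y_{ij\sigma}$. Setting $\widetilde C_j=0$ for leftovers, we get
\begin{equation}\label{eq:main}
 w_j\E[\widetilde C_j]
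 \le(1+2\eps)\,w_j\sum_{i,\sigma}y_{ij\sigma}\,\fin(\sigma)
 \le(1+2\eps)(1+\eps)^2\LP_j .
\end{equation}

\begin{lemma}\label{lem:left}
Job $j$ is a leftover with probability at most $\eta_j+O(\eps)$.
\end{lemma}

\begin{proof}
The probability equals $\E[(1-Z_j)^+]$. Put $Z_{ij}=\sum_\sigma f_{ij\sigma}$, so that
$1-Z_j=\sum_i(x_{ij}-Z_{ij})$.

Let $L$ be the set of machines on which $j$ is light. The variables $Z_{ij}$,
$i\in L$, are independent and have means $(1-\eps)x_{ij}$. By
Lemma~\ref{lem:offers} they lie in $[0,\delta/\pi]$. Their sum thus has variance at
most $\delta/\pi=O(\delta\eps^{-8})=O(\eps^2)$, and
\[
 \E\Bigl[\Bigl(\sum_{i\in L}(x_{ij}-Z_{ij})\Bigr)^+\Bigr]
 \le\eps+\sqrt{\delta/\pi}=O(\eps).
\]

For $i\notin L$, let $I=\mathbf 1[j\in S_i]$. Then $Z_{ij}\le I$. Each slot is
untouched with probability at least $1-\eps$, independently of $S_i$. Therefore
\[
 \E[(x_{ij}-Z_{ij})^+]\le\E[(x_{ij}-I)^+]+\E[I-Z_{ij}]
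 \le x_{ij}(1-x_{ij})+\eps x_{ij}.
\]
Adding these bounds proves the lemma.
\end{proof}

It remains to bound the cost of Step~4. Let $V_i(t)$ be the total size of all jobs
$k$, leftover or not, with $i_k=i$ and $c_k\le t$. In any schedule, the jobs that
finish by time $t$ have total size at most $t$. Hence $\E[V_i(t)]\le t$.

\begin{lemma}\label{lem:insert}
A job with key $t$ on machine $i$ completes by time $t+t/\lambda+V_i(t/\lambda)$.
\end{lemma}

\begin{proof}
Call the job $j$. As before, $C_j$ is the release time of some job $k$ plus the total
size of the jobs from $k$ to $j$ in the order. The leftovers among them contribute at
most $V_i(t/\lambda)$.

If $k$ was assigned in Step~3, then in that step's schedule all assigned jobs from
$k$ to $j$ run within $(r_{ik},t]$. Their total size plus $r_{ik}$ is at most $t$. If
$k$ is a leftover, then $r_{ik}\le c_k\le t/\lambda$, and the assigned jobs from $k$
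to $j$ have total size at most $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on Steps 1--3. The backups are independent of these steps, so by
Lemma~\ref{lem:insert} an assigned job has expected completion time at most
$(1+2/\lambda)\widetilde C_j$.

For a leftover $j$, condition also on its own backup. The other jobs contribute at
most $c_j$ to the expectation of $V_{i_j}(c_j)$, and $j$ itself contributes at most
$c_j$. So its expected completion time is at most $(\lambda+3)c_j$. We have
$w_j\E[c_j]=\LP_j$, and $c_j$ is independent of whether $j$ is a leftover.

By~\eqref{eq:main} and Lemma~\ref{lem:left}, the expected cost is at most
\[
 (1+2/\lambda)(1+O(\eps))\LP+(\lambda+3)(\eta+O(\eps))\LP
 =\bigl(1+O(\sqrt{\eps+\eta})\bigr)\LP .
\]
This is the stated bound, since $\eps<2\delta^{1/10}$. If $\delta>8^{-10}$, we instead
declare all jobs leftovers and run Step~4 with $\lambda=1$. The expected cost is at
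most $4\LP$, which is again within the bound. Finally, if all marginals lie in
$[0,\delta]\cup[1-\delta,1]$, then $\eta\le\delta$.
\end{proof}

\section{Many Machines of Each Type}\label{sec:types}

This section proves Theorem~\ref{thm:types}. Let type $\tau$ have $K_\tau\ge K$
machines, and let $\eps$ be the power of two in $(1/(16K),1/(8K)]$. For $T$ we take
the largest release time plus the sum of all finite sizes.

\paragraph{Linear Programming.}
There is a variable $y_{\tau j\sigma}\ge0$ whenever job $j$ fits slot $\sigma$ on type
$\tau$. Write $Y_{\tau\sigma}=\sum_ju_{\tau j\sigma}y_{\tau j\sigma}$. We minimize
$\sum_{\tau,j,\sigma}w_j\,\fin(\sigma)\,y_{\tau j\sigma}$ subject to
\begin{alignat}{2}
 \sum_{\tau,\sigma}y_{\tau j\sigma}&=1
   &\qquad&\text{for all jobs }j,\label{eq:job}\\
 \sum_{\text{bars }\sigma\supseteq Q}Y_{\tau\sigma}&\le K_\tau
   &&\text{for all types $\tau$ and cells }Q,\label{eq:cell}\\
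 |F|\,Y_{\tau F}+\sum_{\text{bars }\sigma}|\sigma\cap F|\,Y_{\tau\sigma}
   &\le K_\tau|F|
   &&\text{for all types $\tau$ and frames }F.\label{eq:frame}
\end{alignat}
This LP has polynomial size because $K\le|M|$. Applying Lemma~\ref{lem:to} to each
machine of an optimal schedule shows that its value is at most
$(1+\eps)^2\mathrm{OPT}$.

\paragraph{Rounding.}
We use a standard iterative rounding lemma, and include its short proof.

\begin{lemma}\label{lem:iter}
Let $y\ge0$ satisfy~\eqref{eq:job}, and let $G$ be a nonnegative matrix with column
sums at most $\Delta$. For any linear cost, we can find in polynomial time a $0/1$
vector $\hat y$ that satisfies~\eqref{eq:job}, costs no more than $y$, and has
$G\hat y\le Gy+\Delta\mathbf 1$.
\end{lemma}

\begin{proof}
Initially all rows of $G$ are active. Find a cheapest vertex $y'$ of the polytope
given by $y'\ge0$, the equations~\eqref{eq:job}, and $(Gy')_k\le(Gy)_k$ for the active
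rows $k$. Delete the variables with value zero. If $q$ rows are active, at most
$|J|+q$ variables remain. Their values sum to $|J|$, so
\[
 \sum_{k\text{ active}}\ \sum_eG_{ke}(1-y'_e)\le\Delta q ,
\]
where $e$ ranges over the remaining variables. If $q>0$, some active row has inner
sum at most $\Delta$. This row cannot exceed its bound by more than $\Delta$, even if
all remaining variables become $1$. Deactivate it and repeat. The cost never
increases, and the vertex is integral when $q=0$.
\end{proof}

Number the cells consecutively. A bar consists of at most $2^d$ cells, where
$d=O(\log(1/\eps))$. Fix for each bar a partition into at most $\Delta=2(d+1)$ dyadic
ranges of cells, each with at most $2^d$ cells.

For each type and each such range, give $G$ a row that counts the jobs in bars whose
partition uses this range. For each type $\tau$ and frame $F$, give $G$ the row
$Y_{\tau F}$. All column sums are at most $\Delta$. Apply Lemma~\ref{lem:iter} to an
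optimal LP solution.

\subsection{Analysis}

Put $h=\Delta(d+1)=O(\log^2K)$. Each cell lies in at most $d+1$ of the ranges, so the
left side of~\eqref{eq:cell} grows by at most $h$. Summing over the cells of a frame,
the left side of~\eqref{eq:frame} grows by at most $(h+\Delta)|F|\le2h|F|$. Thus
$\hat y$ is feasible when $K_\tau$ is replaced by $K'_\tau=K_\tau+2h$.

\begin{lemma}
With $K'_\tau$ machines of each type $\tau$, we can find a schedule of cost at most
$(1+2\eps)(1+\eps)^2\mathrm{OPT}$.
\end{lemma}

\begin{proof}
Fix a type. By~\eqref{eq:cell}, no point lies in the bars of more than $K'_\tau$ jobs.
Interval coloring distributes these jobs over the machines so that the bars on each
machine are disjoint.

On each machine, let $A_F$ be the fraction of frame $F$ that its bars leave
uncovered. This defines a layout. By~\eqref{eq:frame}, the jobs assigned to $F$ have
total size at most the sum of $A_F|F|$ over the machines. Visit the machines with
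$A_F>0$ in turn, and give each one jobs of $F$ until their size reaches $A_F|F|$ or no
jobs remain. All jobs get placed, and each machine exceeds $A_F|F|$ by at most
$\eps|F|$. Now apply Lemma~\ref{lem:from}.
\end{proof}

We must still remove $2h$ machines of each type. Two schedules of the same type can be
merged by running their jobs in order of their old completion times. Consider a job
with old completion time $t$. It and its predecessors are released by time $t$ and
have total size at most $2t$. So it now completes by time $3t$.

Suppose $K\ge2h$. In each type, take the $4h$ machines of least cost and merge them in
pairs. They carry at most a $4h/K'_\tau$ fraction of the cost of the type, so the cost
grows by a factor of at most $1+8h/K$. The overall ratio is
\[
 (1+2\eps)(1+\eps)^2(1+8h/K)=1+O(\log^2K/K).
\]
If $K<2h$, then $K$ is bounded by an absolute constant, and the deterministic
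$2$-approximation of~\cite{Sku} suffices.

\subsection{Hardness}

Petrank~\cite{Pet} showed that there are constants $D$ and $\gamma>0$ for which the
following is NP-hard. We are given three disjoint sets of $n$ elements and a family of
$m$ triples, with each element in at most $D$ triples. We must distinguish the case in
which there are $n$ disjoint triples from the case in which there are at most
$(1-\gamma)n$. We may assume $n\le m\le Dn$.

Create $K$ machines for each triple. Each element is a job of size and weight $1$ that
can run only on the machines of triples containing it. Add $mK-n$ dummy jobs of size
and weight $3$ that can run anywhere. All release times are $0$.

Idle time does not help, and weights equal sizes. So an assignment with loads $L_i$
costs $\frac12\sum_iL_i^2+\frac12\sum_jp_j^2$. The average load is $3$, and therefore
the cost is
\[
 \Gamma+\frac12\sum_i(L_i-3)^2,
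 \qquad\text{where }\Gamma=9mK-3n\le9DKn.
\]

If there are $n$ disjoint triples, all loads can be made equal to $3$, and the cost is
$\Gamma$. In general, a machine of load $3$ holds either one dummy job or all three
elements of its triple. In the second case of the promise, at most
$(mK-n)+(1-\gamma)n$ machines have load $3$. At least $\gamma n$ machines then have
another integer load, and the cost is at least
$\Gamma+\gamma n/2\ge(1+\gamma/(18DK))\Gamma$. Any constant $c<\gamma/(18D)$ completes
the proof of Theorem~\ref{thm:types}.

\appendix
\section{Lower Bound for Independent Rounding}\label{sec:lb}

We prove Theorem~\ref{thm:lb}. In the instance of~\cite{IL}, a long job competes with
a stream of short jobs. In ours, the long jobs also collide with each other. We use
rational times, which can be scaled to integers.

Let $a=0.6$ and $b=0.3$. For $t\ge0$ put
\[
 \omega(t)=e^{a-t}\,\mathbf 1[t\le a]+e^{b-t}\,\mathbf 1[t\le b].
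\]
The derivative of $e^{a-t}(t-s)$ with respect to $t$ is $e^{a-t}(s+1-t)$. Hence, for
all $s\ge0$,
\begin{equation}\label{eq:omega}
 \int_s^\infty\omega(t)(s+1-t)\,dt=(a-s)^++(b-s)^+ .
\end{equation}
Also let
\[
 W=\int_0^\infty t\,\omega(t)\,dt=(e^a-1-a)+(e^b-1-b)=0.27197\ldots
\]

There are $m$ identical machines and $m-1$ long jobs, each with size $1$, weight $1$
and release time $0$. At each multiple $t$ of $1/m$ in $(0,a]$ we release $m^3$ short
jobs, each with size $m^{-5}$ and weight $\omega(t)/m^3$. Rounding these weights to
nearby rationals changes only the $o(1)$ terms below, which refer to $m\to\infty$.

The short jobs have total size at most $1/m$. Running them on one machine and giving
each long job its own machine shows that $\mathrm{OPT}\le m(1+W+o(1))$. Average an
optimal schedule over all permutations of the machines. Every marginal is then $1/m$.

Fix a machine after independent rounding. Its number $X$ of long jobs converges in
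distribution to a Poisson variable with mean $1$. From each release time it expects
$m^2$ short jobs. By Chernoff's bound, with probability $1-o(1)$ it receives short
jobs of total weight at least $(1-o(1))\omega(t)/m$ from every release time $t$.
Assume this event, which is independent of $X$.

If $X=0$, the machine's cost is at least $W-o(1)$. Otherwise, let $s$ be the time at
which its first long job starts. The long jobs cost at least $Xs+X(X+1)/2$. A short
job released at time $t$ finishes no earlier than $t$. If $t>s$, it finishes no earlier
than $s+1$. By~\eqref{eq:omega}, the cost is at least
\[
 \frac{X(X+1)}2+W+Xs+(a-s)^++(b-s)^+-o(1),
\]
uniformly in $s$. The three terms that involve $s$ sum to at least $a$ if $X=1$, and
to at least $a+b$ if $X\ge2$.

For a Poisson variable with mean $1$ we have $\E[X(X+1)/2]=3/2$,
$\Pr[X\ge1]=1-1/e$ and $\Pr[X\ge2]=1-2/e$. The ratio of independent rounding is
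therefore at least
\[
 \frac{3/2+W+(1-1/e)a+(1-2/e)b}{1+W}-o(1)
 \ \ge\ \frac{2.2305}{1.2720}-o(1).
\]
This exceeds $1.753$ for all large $m$, which proves Theorem~\ref{thm:lb}.

\end{document}
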